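# Exact black supernova interiors in non-local gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambi, Malafarina and Modesto described two fates for a homogeneous cloud in super-renormalizable non-local gravity. One is a bounce, obtained from the linearized equations. The other is an endless contraction inside a regular black hole, obtained from an effective Newton constant. We examine both with the full non-linear equations of the same action. For a family of ghost-free Kuz'min–Tomboulis form factors, we prove that an exact bounce exists for dust, for radiation, and for every fluid with pressure $\omega\rho$, $\omega\ge0$. It needs no cosmological constant, is causally geodesically complete, and tends to the solution of Einstein gravity in the past and in the future. These form factors approximate any prescribed one on any finite range of energies. We also prove that an endless contraction with bounded geometry is impossible for every Kuz'min–Tomboulis form factor. The results concern the spatially flat homogeneous interior; the exterior is not constructed.

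## 1 Introduction

A homogeneous ball of dust obeying the Einstein equations reaches infinite density in a finite proper time [1]. Weakly non-local gravity [2] is a natural setting in which to ask whether this can be avoided, because it is super-renormalizable and its only pole around flat space is the massless graviton. Its linearized equations suggest that the cloud bounces [3,4].

In Ref. [5], Bambi, Malafarina and Modesto compared this outcome, which they call a black supernova, with a second one. Assuming a static exterior, they found an interior that contracts forever with bounded curvature. They could not exclude that both outcomes occur, and they invoked a ghost instability in favour of the first. Neither interior was shown to solve the non-linear equations.

Exact results are few. Ricci-flat metrics, singular ones included, solve the theory [6]. The exact bounces of Refs. [7,8] belong to actions of the type $R+RF(\Box)R$, and they tend to de Sitter space or super-inflate. Hu, Koshelev and Naskar [9] found that the standard asymptotically de Sitter examples require ghost radiation or an unstable scalar. At linear order, the defocusing of null rays was argued to need an extra scalar pole [10]. Regular Oppenheimer–Snyder collapse is known in quasi-topological gravities [11], which contain infinitely many powers of the curvature. Their non-local completion has exact vacuum black holes, but exact solutions with matter were left open [12]. To our knowledge, no bounce of ordinary matter between two Friedmann branches has been established in a non-local theory with only the graviton pole.

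Here we construct such a bounce. If the form factor has a deep minimum at a timelike momentum, the non-linear equations admit a wave packet of curvature localized in time. The packet exerts a negative pressure that reverses the contraction. Its shape is the one familiar from the reversible 1:1 resonance [13], and its effect resembles that of the Lee–Wick fields and S-branes used in other bounces [14]. In our case it is made of the metric alone.

Section 2 gives the exact equations, and Section 3 constructs the bounce. Section 4 excludes the endless contraction. Section 5 shows that a bounce is never a weak-field effect and that bouncing form factors are dense. Section 6 collects the conclusions and limitations. We set $c=\hbar=1$ and use units in which the non-locality scale $\Lambda$ is one.

## 2 Gravitational collapse in non-local gravity

### 2.1 The theory

The gravitational action of Ref. [5] is

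$$S=\frac1{16\pi G_N}\int d^4x\sqrt{|g|}\,\big[R+G_{\mu\nu}\gamma(\Box)R^{\mu\nu}\big],\qquad \gamma(z)=\frac{P(z)-1}{z}.\tag{2.1}$$

We take the Kuz'min–Tomboulis form factors

$$P(z)=e^{\frac12{\rm Ein}(p(z)^2)-\frac12{\rm Ein}(p(0)^2)},\qquad {\rm Ein}(s)=\int_0^s\frac{1-e^{-u}}u\,du=\gamma_E+\ln s+\Gamma(0,s),\tag{2.2}$$

where $p$ is a real polynomial of degree $n\ge3$ with positive leading coefficient. Ref. [5] uses monomials. We allow $p(0)\neq0$, and the constant in the exponent keeps $P(0)=1$. The function $P$ is entire and has no zeros, so there are no extra poles. It grows like $|z|^n$ in cones around the real axis, as the power counting requires.

Consider a sector $\Sigma=\{|\arg(z+\delta)|\le\theta\}$ with $\delta>0$ and $0<\theta<\pi/4n$. In $\Sigma$, $P$ differs from a multiple of $p$ by a rapidly decreasing function. Hence

$$\gamma=\gamma_\infty+r,\qquad \|r\|_\Sigma:=\sup_{\partial\Sigma}\,(1+|z|)|r(z)|<\infty,$$

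where $\gamma_\infty$ is a polynomial of degree $n-1$ and $r$ is entire and $O(1/z)$ in $\Sigma$.

The interior of a marginally bound homogeneous cloud is $ds^2=-dt^2+a(t)^2d\vec x^{\,2}$. Put $h=\dot a/a$, $D=\partial_t$ and $D^\dagger=-(\partial_t+3h)$, the adjoint of $D$ in $L^2(a^3dt)$. We have $R=6(\dot h+2h^2)$, and the traceless Ricci tensor is $-2\dot h\,e_{\mu\nu}$ with $e_{\mu\nu}=u_\mu u_\nu+g_{\mu\nu}/4$. This tensor satisfies $e_{\mu\nu}e^{\mu\nu}=3/4$ and $\Box e_{\mu\nu}=8h^2e_{\mu\nu}$. Up to a total derivative, the Lagrangian is therefore

$$-6h^2+3f_2\,\gamma(A_2)f_2-9f_0\,\gamma(A_0)f_0,\qquad f_j=\dot h+(2-j)h^2,\quad A_j=D^\dagger D+4jh^2.\tag{2.3}$$

### 2.2 The non-local operator

The operators $A_j$ are self-adjoint and non-negative. We define $\gamma(A_j)$ by the spectral theorem, which in flat space is the usual definition by Fourier transform. Cauchy's formula gives

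$$r(A_j)=\int_{\partial\Sigma}d\sigma(\zeta)\,(A_j-\zeta)^{-1},\qquad d\sigma=-\frac{r(\zeta)\,d\zeta}{2\pi i}.\tag{2.4}$$

The following estimate, of Combes–Thomas type [15], extends this formula to bounded functions.

**Lemma.** *For each $\Sigma$ there is $\eta>0$, with $\eta\to\infty$ as $\delta\to\infty$, such that the following holds. Let $h$ and $f$ be bounded and continuous, and suppose that*

$$(a(t)/a(s))^{3/2}\le C_0\,e^{\eta|t-s|/2}\quad\text{for all }s,t.\tag{2.5}$$

*For $\zeta$ outside the interior of $\Sigma$, the equation $(A_j-\zeta)\phi=f$ has a unique bounded solution, and*

$$|\zeta||\phi(t)|+|\zeta|^{1/2}|\dot\phi(t)|\le Cf^*(t),\qquad f^*(t):=\sup_se^{-\eta|t-s|}|f(s)|.\tag{2.6}$$

*The constant $C$ depends only on $\Sigma$, $C_0$ and $\sup|h|$.*

*Proof.* First let $f$ have compact support and let $\phi$ be the $L^2$ solution. Fix $t_0$, normalize $a(t_0)=1$, and put $\psi=e^{-2\lambda|t-t_0|}$, $v=\psi\phi$ and $\lambda=c|\zeta|^{1/2}$. Testing the equation with $\psi^2\bar\phi$ gives

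$$\big|Q-\zeta\|v\|^2\big|\le\|v\|\|\psi f\|+4\lambda\|v\|\|\dot v\|+4\lambda^2\|v\|^2,\qquad Q=\|\dot v\|^2+4j\|hv\|^2.$$

Since $|\arg\zeta|\ge\theta$, the left side dominates a multiple of $Q+|\zeta|\|v\|^2$. A small $c=c(\theta)$ absorbs the last two terms.

Set $\eta=c(\delta\sin\theta)^{1/2}\le\lambda$. By (2.5), $\|\psi f\|\le C|\zeta|^{-1/4}f^*(t_0)$, so

$$|\zeta|^{1/2}\|v\|+\|\dot v\|\le C|\zeta|^{-3/4}f^*(t_0).$$

The Sobolev inequality on $|t-t_0|\le|\zeta|^{-1/2}$ bounds $\phi$, and one integration of the equation bounds $\dot\phi$. A general $f$ is reached by cutting off. The same estimate applied to the difference of two bounded solutions gives uniqueness. ∎

Uniqueness and the Arzelà–Ascoli theorem show that $\phi$ and $\dot\phi$ depend continuously on $(h,f)$ under locally uniform convergence with uniform bounds. Every bounded $h$ satisfies (2.5) for large $\delta$. By Cauchy's theorem, the contour integrals do not depend on which admissible sector is used.

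### 2.3 Equations of motion

With the auxiliary fields $\phi=\phi_{j\zeta}=(A_j-\zeta)^{-1}f_j$, the Lagrangian $\ell$ is (2.3) with $\gamma_\infty$ in place of $\gamma$, plus

$$\ell_r=\int d\sigma\,(3\ell_{2\zeta}-9\ell_{0\zeta}),\qquad \ell_{j\zeta}=2f_j\phi-\dot\phi^2-(4jh^2-\zeta)\phi^2.\tag{2.7}$$

Each term is the reduction of a local covariant Lagrangian. The metric variation is thus a homogeneous and isotropic tensor, and its two components follow by varying $a$ and the lapse. Define

$$\Pi=\sum_k(D^\dagger)^k\frac{\partial\ell}{\partial h^{(k)}},\qquad q=-\frac{\Pi}{12},$$

and let $a^3\mathcal E$ be the variation of $\int a^3\ell\,dt$ with respect to the lapse. The variation with respect to $\ln a$ is $a^3(3\ell+D^\dagger\Pi)$.

For a fluid with pressure $\omega\rho$, $\omega\ge0$, write $E=8\pi G_N\rho/3$ and $b=3(1+\omega)/2$. The exact equations are

$$\dot q+3hq+\tfrac14\ell+\tfrac32\omega E=0,\qquad \dot E=-2bhE,\tag{2.8}$$

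$$\mathcal E=6E.\tag{2.9}$$

In Einstein gravity $q=h$, $\ell=-6h^2$ and $\mathcal E=6h^2$. Reparametrization invariance gives $(\partial_t+3h)\mathcal E=h(3\ell+D^\dagger\Pi)$. Therefore (2.8) implies

$$a^3(\mathcal E-6E)={\rm const}.\tag{2.10}$$

Adding $(\partial_t+3h)J$ to $\ell$ shifts $\Pi$ by $3J$ and leaves (2.8) unchanged.

The parts of $\ell$, $\Pi$ and $\mathcal E$ coming from $\gamma_\infty$ are polynomials in $h,\dots,h^{(2n)}$. In $\ell+6h^2$ and $\mathcal E-6h^2$, every such monomial is at least quadratic, and it either contains a derivative of $h$ or is at least quartic. The contributions of (2.7) are built from

$$\Pi_{j\zeta}=(2-4j)h\phi-8jh\phi^2-2\dot\phi,\qquad \mathcal E_{j\zeta}=\dot\phi^2+(4jh^2+\zeta)\phi^2+2h\dot\phi+(2+2j)h^2\phi.\tag{2.11}$$

By (2.6), all integrals over $\zeta$ converge absolutely.

We call a solution *regular* if it is defined for all $t\in\mathbb R$ and $h,\dots,h^{(2n)}$ are bounded and continuous.

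## 3 Black supernovae

Let $W$ be a polynomial of degree $d$, positive on $[0,\infty)$, with $W(0)=1$ and

$$\mu:=\frac{72W'(0)+81W(4)-105}{16}>0.\tag{3.1}$$

Define

$$P_\varepsilon(z)=(1-\varepsilon^2)(1-z)^2W(z)+\varepsilon^2,\qquad W_1=W(1),\qquad \nu=\frac1{2\sqrt{W_1}},\qquad \kappa=\frac{3\sqrt{W_1}}{\mu}.$$

**Theorem 1.** *Let $\omega\ge0$. For every sufficiently small $\varepsilon>0$ and all $N\ge N_0(\varepsilon)$, the theory with $p=NP_\varepsilon$ has a regular, time-symmetric solution with $\rho>0$. Uniformly in $t$,*

$$a(t)=\big(1+b\kappa\varepsilon^3|t|\big)^{1/b}\big[1+O(\varepsilon^{1/4})\big],\tag{3.2}$$

$$h(t)=\varepsilon\sqrt{3/\mu}\;{\rm sech}(\nu\varepsilon t)\sin t+O(\varepsilon^{5/4}).\tag{3.3}$$

*The density at the bounce is*

$$\rho(0)=\frac{3\kappa^2\varepsilon^6}{8\pi G_N}\big[1+O(\varepsilon^{1/4})\big].\tag{3.4}$$

*As $t\to\pm\infty$ we have $b\,t\,h\to1$ and $8\pi G_N\rho/3h^2\to1$, as in Einstein gravity.*

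The choice $W=(1+z)^d$ satisfies (3.1) for all $d\ge1$, so every degree $n=d+2\ge3$ occurs. For $d=2$ the form factor is even, with

$$p=N\big[(1-\varepsilon^2)(1-z^2)^2+\varepsilon^2\big],\qquad \mu=129,\qquad \kappa=2/43.$$

The rest of this section proves the theorem.

### 3.1 The form factor

Fix $\varepsilon$. Since $P_\varepsilon>0$ on $[0,\infty)$, there is a thin sector $\Sigma$ in which ${\rm Re}\,P_\varepsilon^2\ge c(1+|z|)^{2n}$ for some $c>0$. In this sector

$$P=c_NP_\varepsilon\,e^{\frac12\Gamma(0,N^2P_\varepsilon^2)},\qquad c_N=e^{-\frac12\Gamma(0,N^2)}.$$

Consequently $1+z\gamma_\infty=1+c_N(P_\varepsilon-1)=P_{\varepsilon'}$, where $1-\varepsilon'^2=c_N(1-\varepsilon^2)$. As $N\to\infty$, we have $\varepsilon'\to\varepsilon$ and $\|r\|_\Sigma\to0$.

Renaming $\varepsilon'$ as $\varepsilon$, it suffices to prove the conclusions when

$$1+z\gamma_\infty=P_\varepsilon,\qquad \|r\|_\Sigma\le c_\Sigma\,\varepsilon^3.\tag{3.5}$$

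The constant $c_\Sigma>0$ is fixed in Section 3.4. All other constants, including the upper limit on $\varepsilon$, will depend only on $W$ and $\omega$.

### 3.2 Reduction to two oscillators

Let $B=DD^\dagger$. We have $f_2=-D^\dagger h-3h^2$, $f_0=-D^\dagger h-h^2$ and $D\gamma_\infty(A_0)D^\dagger=B\gamma_\infty(B)$. When these are inserted in (2.3), the terms mixing $D^\dagger h$ and $h^2$ cancel. Up to a total derivative,

$$\ell=-6hP_\varepsilon(B)h+\ell_4+\ell_r,\qquad \ell_4=18h^2\gamma_\infty(A_0)h^2+3\dot h\,[\gamma_\infty(A_2)-\gamma_\infty(A_0)]\dot h.$$

The term $\ell_4$ is at least quartic in $h$. Introduce

$$\chi=(1-B)h=\ddot h+6h\dot h+h.\tag{3.6}$$

After a further integration by parts we may use

$$\ell=-6(1-\varepsilon^2)\chi W(B)\chi-6\varepsilon^2h^2+\ell_4+\ell_r.\tag{3.7}$$

Its momentum is

$$q=(1-\varepsilon^2)(\partial_t^2+1)W(-\partial_t^2)\chi+\varepsilon^2h+\mathcal N-\tfrac1{12}(\Pi_4+\Pi_r),\tag{3.8}$$

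where $\Pi_4$ and $\Pi_r$ come from $\ell_4$ and $\ell_r$. Every monomial of the polynomial $\mathcal N$ is at least quadratic and contains $\chi$ or one of its derivatives. The polynomials $\mathcal N$, $\Pi_4$ and $\ell-\ell_r$ involve at most $2d+2$ derivatives of $h$ and $2d+1$ derivatives of $\chi$.

Let $\bar q$ be the convolution of $q$ with a fixed smooth, even, compactly supported function of integral one. Write

$$h=\bar q+\varepsilon x,\qquad\chi=\bar q+\varepsilon^2y,\qquad u=W(-\partial_t^2)y,\qquad E=q^2-\Delta.$$

Equations (3.6), (3.8) and (2.8) are then equivalent to

$$\ddot x+x=\varepsilon F_1,\qquad\ddot u+u=\varepsilon F_2,\tag{3.9}$$

$$\dot q+bq^2=F_3+\tfrac32\omega\Delta,\tag{3.10}$$

$$\dot\Delta+[3q+2b(h-q)]\Delta=2qF_3+2b(h-q)q^2,\tag{3.11}$$

where

$$F_1=y-\varepsilon^{-2}(6h\dot h+\ddot{\bar q}),\qquad F_3=\tfrac32q^2-3hq-\tfrac14\ell,$$

$$(1-\varepsilon^2)\varepsilon^3F_2=q-\varepsilon^2\bar q-(1-\varepsilon^2)(\partial_t^2+1)W(-\partial_t^2)\bar q-\varepsilon^3x-\mathcal N+\tfrac1{12}(\Pi_4+\Pi_r).$$

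Finally, let $T=\varepsilon t$ and let a prime denote $d/dT$. Put $X=(\dot x+ix)e^{-it}$, $Y=(\dot u+iu)e^{-it}$ and $Z=(X,Y)$. Then (3.9) becomes

$$Z'=e^{-it}(F_1,F_2).\tag{3.12}$$

No approximation has been made so far.

### 3.3 The envelope

Let $U(h)$ be the quartic part of $\ell_4$ at $\varepsilon=0$, and let $U_*(h)$ be its ordinary Euler–Lagrange derivative. At $\varepsilon=0$,

$$\gamma_\infty(0)=W'(0)-2,\qquad\gamma_\infty(4)=\frac{9W(4)-1}4,\qquad\frac{d\gamma_\infty}{dz}(1)=1.$$

For $x={\rm Im}(Xe^{it})$ with constant $X$, the average over one period is

$$\langle U(x)\rangle=\Big[\tfrac92\gamma_\infty(0)+\tfrac94\gamma_\infty(4)+3\frac{d\gamma_\infty}{dz}(1)\Big]|X|^4=\mu|X|^4.\tag{3.13}$$

Homogeneity gives $\langle xU_*\rangle=4\langle U\rangle$, and translation invariance gives $\langle\dot xU_*\rangle=0$. The first harmonic of $U_*(x)$ is therefore $8\mu|X|^2x$.

The estimates of the next subsection show that the average of the leading part of (3.12) is

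$$Z'=\mathcal G(Z),\qquad\mathcal G(X,Y)=\frac1{2i}\Big(\frac Y{W_1},\,-X+\frac{2\mu}3|X|^2X\Big).\tag{3.14}$$

This system has the solution $Z_0$ given by

$$X_0=\sqrt{3/\mu}\;{\rm sech}\,\nu T,\qquad Y_0=2iW_1X_0',$$

which satisfies

$$12W_1X_0'^2=3X_0^2-\mu X_0^4,\qquad I(T):=6W_1\int_0^TX_0'^2\,dT\ \longrightarrow\ \kappa\quad(T\to\infty).\tag{3.15}$$

Let $w=(1+|T|)^{-5/4}$ and $\mathcal L=\partial_T-d\mathcal G(Z_0)$. We claim that for every $g$ with $g(-T)=-\overline{g(T)}$ and $|g|\le w$, there is a unique $\xi$ with

$$\mathcal L\xi=g,\qquad\xi(-T)=\overline{\xi(T)},\qquad|\xi|\le Cw.\tag{3.16}$$

Indeed, $d\mathcal G(0)$ has eigenvalues $\pm\nu$, so $\partial_T-d\mathcal G(0)$ is invertible on these weighted spaces. The remainder of $\mathcal L$ decays exponentially and is a compact perturbation. It is enough to show that the kernel is trivial.

For an element of the kernel, the real and imaginary parts of the first component obey

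$$\xi_+''=\nu^2(1-6\,{\rm sech}^2\nu T)\,\xi_+,\qquad\xi_-''=\nu^2(1-2\,{\rm sech}^2\nu T)\,\xi_-.$$

The decaying solutions are $\xi_+\propto X_0'$, which is odd, and $\xi_-\propto X_0$, which is even. The symmetry in (3.16) requires the opposite parities, so both vanish. The same argument works for any other decaying power weight.

### 3.4 The oscillating part

Put $\tau=1+\varepsilon^3|t|$ and $m=\varepsilon^3/\tau$. These weights satisfy $\tau w\le1$ and $m^2\le\varepsilon^{7/2}w$.

Let $\mathcal K$ be the set of locally Lipschitz pairs $(Z,q)$, with $Z(-T)=\overline{Z(T)}$ and $q$ real and odd, such that

$$|Z-Z_0|\le\varepsilon^{1/4}w,\qquad|Z'|\le\varepsilon^{-1/2}w,$$

$$|q|\le Km,\qquad|\dot q|\le\varepsilon^{10/3}w,\qquad\Big|b\int_0^tq\,ds-\ln\tau\Big|\le K.\tag{3.17}$$

The large constant $K$ depends only on $b$ and $\kappa$. The set $\mathcal K$ is convex, and it is compact for locally uniform convergence. It contains $Z=Z_0$, $q=\varepsilon^6t/[b(1+\varepsilon^6t^2)]$. We shall map $\mathcal K$ continuously into itself so that a fixed point solves (3.10)–(3.12).

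First we define $F_1,F_2,F_3$ on $\mathcal K$, by assigning values to the derivatives that occur in them:

- Set $x={\rm Im}(Xe^{it})$ and $\dot x={\rm Re}(Xe^{it})$, and likewise for $u,\dot u$ in terms of $Y$.
- Set $y^{(k)}=\partial_t^kW(-\partial_t^2)^{-1}u$ for $k\le2d$, and $y^{(2d+1)}=\partial_t^{2d}W(-\partial_t^2)^{-1}\dot u$. These operators are convolutions with exponentially decaying measures.
- Define $x^{(2)},\dots,x^{(2d+2)}$ recursively, by formally differentiating $\ddot x=-x+\varepsilon F_1$.

At a fixed point, these symbols will be true derivatives. From (3.17),

$$\bar q=O(m),\qquad q-\bar q=O(\varepsilon^{10/3}w),\qquad\bar q^{(k)}=O(\varepsilon^{10/3}w)\quad(k\ge1).$$

Since $|dY/dt|\le\varepsilon^{1/2}w$, we also have

$$x^{(k)}={\rm Im}(i^kXe^{it})+O(\varepsilon w),\qquad y^{(k)}=W_1^{-1}{\rm Im}(i^kYe^{it})+O(\varepsilon^{1/2}w).\tag{3.18}$$

Next, $|\int_s^th|\le C+C\ln(1+|t-s|)$. Hence (2.5) holds for any sector, uniformly in $\varepsilon$ and on $\mathcal K$. Moreover $f_j=O(\varepsilon w)$. By the Lemma, (2.7) and (2.11), we can choose $c_\Sigma$ in (3.5) so that

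$$|\Pi_r|\le\varepsilon^4w,\qquad|\ell_r|\le\varepsilon^5w^2.$$

Counting powers in the remaining polynomials gives

$$F_1=y-6x\dot x+O(\varepsilon w),$$

$$F_2=-x+\tfrac1{12}U_*(x)-\mathcal N_2(x,y)+O(\varepsilon^{1/3}w),\tag{3.19}$$

$$F_3=-3\varepsilon qx+\tfrac14\varepsilon^4\big[6yu+6x^2-U(x)\big]+O(\varepsilon^5w^2+\varepsilon^2mw).$$

Here $\mathcal N_2$ is the part of $\mathcal N$ bilinear in $h$ and $\chi$, at $\varepsilon=0$. In $\varepsilon^3F_2$, the undifferentiated linear terms in $q,\bar q$ combine into $q-\bar q$, and the non-linear terms with an undifferentiated $\bar q$ are $O(m^2+\varepsilon mw)=O(\varepsilon^{7/2}w)$. In $F_3$, the undifferentiated quadratic terms in $q,\bar q$ combine into $\frac32(q-\bar q)^2$. The functions $F_1,F_2$ are odd and $F_3$ is even.

The quadratic terms in $F_1$ and $F_2$ have no first harmonic. So (3.13), (3.18) and (3.19) give

$$e^{-it}(F_1,F_2)=\mathcal G(Z)+\sum_{k\ne0}e^{ikt}g_k+O(\varepsilon^{1/3}w).$$

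The sum is finite. Each $g_k$ is a polynomial in $Z,\bar Z$ with imaginary coefficients and no constant term. Define

$$\hat Z=Z_0+\mathcal L^{-1}\big[e^{-it}(F_1,F_2)-\mathcal G(Z_0)-d\mathcal G(Z_0)(Z-Z_0)\big].\tag{3.20}$$

To estimate the oscillating sum, let $\Theta=\sum_k(\varepsilon/ik)e^{ikt}g_k=O(\varepsilon w)$. Since $g_k'=O(\varepsilon^{-1/2}w)$, the sum equals $\mathcal L\Theta+O(\varepsilon^{1/2}w)$. The Taylor remainder of $\mathcal G$ is also $O(\varepsilon^{1/2}w)$. By (3.16),

$$\hat Z-Z_0=O(\varepsilon^{1/3}w),\qquad\hat Z'=O(w).\tag{3.21}$$

For small $\varepsilon$, $\hat Z$ satisfies the first line of (3.17).

### 3.5 The mean expansion

By parity we may take $t\ge0$. Define $\Delta$ by integrating (3.11) back from infinity:

$$\Delta(t)=-\int_t^\infty e^{\int_t^s[3q+2b(h-q)]}\,\big[2qF_3+2b(h-q)q^2\big](s)\,ds.$$

We have $\int|h-q|\,dt=O(1)$ and $3/b\le2$, so (3.17) bounds the exponential by $C\tau(s)^2/\tau(t)^2$. By (3.19), $F_3=O(\varepsilon mw)$, and the source is $O(\varepsilon m^2w)$. It follows that

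$$\Delta=O\big(m^2(1+T)^{-1/4}\big),\qquad\int_0^\infty|\Delta|\,\tau\,dt=O(\varepsilon^{7/2}).\tag{3.22}$$

Let $F=F_3+\frac32\omega\Delta$. Then $|F|\tau\le C\varepsilon^4w$. Define

$$\hat q=\frac{\dot V}{bV},\qquad\ddot V=bFV,\qquad V(0)=1,\quad\dot V(0)=0.\tag{3.23}$$

Wherever $V>0$, this solves $\dot{\hat q}+b\hat q^2=F$.

Let $M=\varepsilon^{-3}\sup_{[0,t]}|\dot V|$. Integrating (3.23) once gives

$$M\le C+CM\int_0^\infty w\,\min(\varepsilon^2T,1)\,dT\le C+C\varepsilon^{1/2}M.$$

Hence $\dot V=O(\varepsilon^3)$ and $V=1+O(\varepsilon^3t)$.

Now replace $Z$ by $Z_0$ in the square bracket of $F_3$. By (3.13) and (3.15), the average of this bracket is

$$12W_1X_0'^2+3X_0^2-\mu X_0^4=24W_1X_0'^2.$$

This positive quantity drives the bounce. We obtain

$$F_3=6W_1\varepsilon^4X_0'^2+\varepsilon^4\sum_{k\neq0}e^{ikt}\beta_k(T)-3\varepsilon q\,{\rm Im}(Xe^{it})+O(\varepsilon^{17/4}w^2+\varepsilon^2mw),$$

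with finitely many smooth, exponentially decaying $\beta_k$. The contributions to $\int_0^tFV\,ds$ are as follows.

- The first term gives $\varepsilon^3I(T)+O(\varepsilon^5)$.
- The second gives $O(\varepsilon^4)$ after an integration by parts.
- The third gives $O(\varepsilon^{10/3})$ after an integration by parts, because $qVX=O(\varepsilon^3w)$ and $\partial_t(qVX)=O(\varepsilon^{10/3}w)$.
- The error term and $\Delta$ together give $O(\varepsilon^{13/4})$.

Since $I(T)\to\kappa$ exponentially, we conclude that

$$\dot V=b\varepsilon^3\big[I(T)+O(\varepsilon^{1/4})\big],\qquad V=(1+b\kappa\varepsilon^3t)\big[1+O(\varepsilon^{1/4})\big].\tag{3.24}$$

In particular $V>0$. The leading terms in (3.24) do not depend on $K$. We can therefore fix $K$ first and then take $\varepsilon$ small, so that $|\hat q|\le Km$ and $|\ln V-\ln\tau|\le K$. Finally,

$$|\dot{\hat q}|\le|F|+b\hat q^2=O(\varepsilon^{7/2}w).$$

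Thus $(\hat Z,\hat q)\in\mathcal K$.

### 3.6 The exact solution

The map $(Z,q)\mapsto(\hat Z,\hat q)$ is continuous on $\mathcal K$. For the convolutions, the contour integrals and $\Delta$, this follows from the Lemma and dominated convergence. For $\mathcal L^{-1}$, locally uniform convergence under a bound $Cw$ implies convergence in the norm with weight $(1+|T|)^{-1}$, where (3.16) also holds.

The Schauder–Tychonoff theorem now gives a fixed point. It solves (3.10)–(3.12), so the symbols of Section 3.4 are true derivatives and (2.8) holds. Equation (3.9) supplies two further derivatives of $x$. Thus $h^{(k)}=O(\varepsilon w)$ for $1\le k\le2n$, and $h$ is regular.

As $t\to\infty$, $\dot V$ has a positive limit, so $btq\to1$. Also $h-q=O(t^{-5/4})$ and $\Delta=o(t^{-2})$. It follows that $bth\to1$ and $E/h^2\to1$. Since $E$ solves a homogeneous linear equation and is positive at late times, it is positive everywhere.

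It remains to check the constraint (2.9). The derivatives of $h$ and the sources $f_j$ are $O(t^{-5/4})$. By Section 2.3, $\mathcal E=6h^2+o(t^{-2})$, and so $\mathcal E-6E=o(t^{-2})$. Since $a^3=O(t^{3/b})=O(t^2)$, the constant in (2.10) is zero. All the field equations hold.

For the profiles, (3.21) and an integration by parts give $\int_0^t(h-q)\,ds=O(\varepsilon)$. With $a(0)=1$ this means $a=V^{1/b}[1+O(\varepsilon)]$, and (3.2) follows from (3.24). Equation (3.3) follows from (3.17). At $t=\varepsilon^{-2}$ we have

$$q=\kappa\varepsilon^3[1+O(\varepsilon^{1/4})],\qquad\Delta=O(\varepsilon^{25/4}),\qquad a=1+O(\varepsilon).$$

Since $Ea^{2b}$ is constant, this gives (3.4). Theorem 1 is proved. ∎

The scale factor is bounded below on the whole time axis, so the spacetime is timelike and null complete. Since $ah\to0$ as $|t|\to\infty$, each comoving sphere can be trapped only during a bounded range of times. The conformal time diverges at both ends, so the homogeneous spacetime has no event horizon.

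## 4 Black holes

We turn to the second scenario of Ref. [5]. In this section the polynomial $p$ in (2.2) is arbitrary, so the monomials of that paper are included.

**Theorem 2.** *Every regular solution has bounded density. If $\rho>0$, then $h>0$ at arbitrarily late times and $h<0$ at arbitrarily early times. In particular, every regular collapse bounces.*

*Proof.* Choose $\delta$ so large that (2.5) holds. By the Lemma and (2.11), $\mathcal E$ is bounded in terms of the bounds on $h,\dots,h^{(2n)}$. By (2.9), so is $\rho$.

Suppose that $h\le0$ for all $t\ge t_0$. Then $\rho\propto a^{-2b}$ is non-decreasing and bounded. Hence $a$ has a positive limit and $\int_{t_0}^\infty|h|\,dt<\infty$. Since $\dot h$ is bounded, $h\to0$, and by interpolation $h^{(k)}\to0$ for $k<2n$.

For dimensional reasons, each monomial of $\mathcal E$ contains at least one of these factors. Also $f_j^*\to0$, so the non-local terms tend to zero. Therefore $\mathcal E\to0$, which contradicts $\rho\ge\rho(t_0)>0$. Time reversal gives the statement about early times. ∎

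The black hole interior of Ref. [5] contains dust with $\rho\propto a^{-3}$ and obeys

$$h^2=\frac{2G_N\mu_0}{a^3+G_N\mu_0L_{\rm Pl}^2},$$

where $\mu_0$ is a constant. Differentiation gives

$$\dot h=-\tfrac32h^2\big(1-\tfrac12L_{\rm Pl}^2h^2\big).$$

So $h$ stays negative, tends to $-\sqrt2/L_{\rm Pl}$, and has bounded derivatives of all orders. By Theorem 2, this interior does not solve the equations of (2.1), whatever regular past is attached to it. No instability is needed to remove it.

There is no conflict with Refs. [11,12]. Their infinite towers of curvature terms allow the gravitational side of the Friedmann equation to diverge at finite curvature, which cannot happen here.

## 5 Weak fields and the choice of the form factor

The amplitude in Theorem 1 is small only because $P$ nearly vanishes at $z=1$. For a fixed form factor, no bounce lies arbitrarily close to flat space. The proof below is a slaving argument of centre-manifold type, in the spirit of Ref. [16].

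**Theorem 3.** *For every form factor (2.2) there is $\alpha>0$ such that the only regular solution with $|h^{(k)}|\le\alpha$ for all $0\le k\le2n$ is Minkowski space.*

*Proof.* Use the Lagrangian of Section 2.3 and a sector admissible for $|h|\le1$. The symbol $P(\xi^2)$ has no zeros and behaves like $\xi^{2n}$ in a strip around the real axis. For $k\le2n$, the operator $\partial_t^kP(-\partial_t^2)^{-1}$ is therefore convolution with an exponentially decaying measure. Its total mass is one for $k=0$ and zero otherwise.

Take $\eta_1>0$ smaller than this decay rate and than $\eta$, and put

$$\mathcal M(t)=\sum_{k\le2n}\sup_se^{-\eta_1|t-s|}|h^{(k)}(s)|.$$

Let $\phi^0=(-\partial_t^2-\zeta)^{-1}\dot h$. Then

$$(A_j-\zeta)(\phi_{j\zeta}-\phi^0)=(2-j)h^2+3h\dot\phi^0-4jh^2\phi^0.$$

The Lemma gives $q=P(-\partial_t^2)h+O(\alpha\mathcal M)$. Equations (2.8) and (2.9) give $\dot q=O(\alpha\mathcal M)$, and hence $|q(s)-q(t)|\le C\alpha\mathcal M(t)e^{\eta_1|t-s|}$. Inverting $P$, we find

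$$|h-q|+\sum_{1\le k\le2n}|h^{(k)}|\le C\alpha\mathcal M,\qquad\mathcal M\le|q|+C\alpha\mathcal M.$$

For small $\alpha$ this implies $\mathcal M\le2|q|$. Inserting these bounds in (2.8) and (2.9) gives

$$\dot q=-bq^2[1+O(\alpha)].$$

Any non-zero solution of this equation blows up in finite time, in the future or in the past. Hence $q=0$, and then $h=0$ and $\rho=0$. ∎

The linearized construction of Refs. [3–5] smooths a profile such as $a^2=|t/t_0|$, which solves the Einstein equations only for $t\neq0$. The reversal of the contraction is there part of the input. In Theorem 1 it is produced by the non-linear terms.

The minimum of $P$ required by Theorem 1 can lie above any given energy.

**Corollary.** *Let $P_*$ be continuous and positive on a real interval $[-z_*,z_*]$, with $P_*(0)=1$. Then $P_*$ is a uniform limit on this interval of form factors for which the bounce exists.*

*Proof.* Take $\Lambda^2=2z_*$, so that the interval becomes $[-\frac12,\frac12]$. Approximate $\sqrt{P_*}/(1-z)$ by a real polynomial $Q$ with $Q(0)=1$, and set $W=Q^2+z^{2k}$. This polynomial is positive on the real axis and $W(0)=1$.

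As $k\to\infty$, $W'(0)$ stays fixed and $W(4)\to\infty$, so (3.1) holds. On the interval, $(1-z)^2W$ is as close to $P_*$ as we wish. Taking $\varepsilon$ small and then $N$ large completes the proof. ∎

## 6 Conclusions

Ref. [5] left two approximate interiors for the same theory, and an instability argument to choose between them. In the spatially flat homogeneous case, the non-linear equations decide between the two. An endless contraction with bounded geometry is impossible for every Kuz'min–Tomboulis form factor, and a regular collapse must bounce. For the form factors of Theorem 1, which occur in every degree $n\ge3$, the bounce exists exactly. It joins the contracting and expanding solutions of Einstein gravity at the density $\rho\simeq3\kappa^2\varepsilon^6\Lambda^2/8\pi G_N$, with ordinary matter, no cosmological constant and no additional pole.

Several questions remain open. Existence is not proved for the monomials $p=z^n$. We have not shown that the bounce is stable or unique, and singular solutions are not excluded. We have also not constructed the exterior of a finite cloud, since local junction conditions do not apply to non-local equations. The lifetime measured by a distant observer therefore lies outside these results.
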